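# A short proof of the zero-temperature limit and duality for the Crisanti–Sommers problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagannath and Tobasco identified the zero-temperature Γ-limit of the Crisanti–Sommers functional and showed that it is dual to an obstacle problem. We give short proofs of both statements at full strength. The Γ-limit follows from two pointwise inequalities, which also give a rate of convergence. The duality follows from two variations of the minimizer and Tonelli's theorem. It needs neither a minimax theorem nor prior regularity of the minimizer. We then recover their theorems on regularity, the contact set and $2+p$ models.

## 1. Introduction

### 1.1 The theorem

A *model* is a nonzero series $\xi(t)=\sum_{p\ge2}\beta_p^2t^p$ that converges at some $t>1$. Unmarked integrals are Lebesgue integrals over $(0,1)$, and $1/0=\infty$. For a probability measure $\mu$ on $[0,1]$, put $\hat\mu(t)=\int_t^1\mu[0,s]\,ds$. The Crisanti–Sommers functional is
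$$
\mathcal P_{\beta,h,\xi}(\mu)=\frac12\left(\beta^2\int\xi''\hat\mu+\int\Big(\frac1{\hat\mu}-\frac1{1-t}\Big)+h^2\hat\mu(0)\right).
$$

Let $\mathcal A$ be the set of finite measures $\nu=m(t)\,dt+c\,\delta_1$ on $[0,1]$, where $c\ge0$ and $m:[0,1)\to[0,\infty)$ is nondecreasing and right-continuous. It carries the topology of weak convergence. The map $\nu\mapsto\phi$, $\phi(t)=\nu[t,1]$, identifies $\mathcal A$ with the cone
$$
\mathcal C=\{\phi\in C[0,1]:\ \phi\text{ is nonnegative, nonincreasing and concave}\}.
$$
Its inverse is $c=\phi(1)$, $m(t)=-\phi'(t+)$. Convergence in $\mathcal C$ always means weak convergence of the corresponding measures.

Fix a model $\xi$ and a field $h\ge0$. Define
$$
L(\phi)=h^2\phi(0)+\int\xi''\phi,\qquad P(\phi)=L(\phi)+\int\frac1\phi .
$$
As a function of $\nu$, $P$ is the functional $GS_{h,\xi}$ of [JT1]. Given models $\xi_\beta$ and fields $h_\beta$, put $F_\beta(\phi)=\frac2\beta\mathcal P_{\beta,h_\beta,\xi_\beta}(\mu)$ if $\phi=\beta\hat\mu$ for a probability measure $\mu$, and $F_\beta(\phi)=\infty$ otherwise.

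The dual problem is to maximize $D(\eta)=2\int\sqrt{\eta''_{ac}}$ over
$$
\mathcal K=\{\eta\in C[0,1]:\ \eta\text{ is convex},\ \eta\ge\xi,\ \eta(1)=\xi(1),\ \eta'(0)=-h^2\}.
$$
Here $\eta''$ is a positive measure on $(0,1)$, and $\eta''_{ac}$ is the density of its absolutely continuous part.

Finally, let $X_N$ be the centered Gaussian field on the sphere $S^{N-1}(\sqrt N)$ with covariance $N\xi(\sigma\cdot\tau/N)$. Put $H_N(\sigma)=X_N(\sigma)+h\sum_i\sigma_i$. The ground state energy is $GSE=\lim_N N^{-1}\max H_N$.

**Main Theorem** ([JT1, Theorems 1.3 and 1.10]). *The functional $P$ has a unique minimizer $\phi_*$, and each $F_\beta$ has a unique minimizer $\phi_\beta$.*

**(A)** *Suppose that $h_\beta/\beta\to h$ and $\xi_\beta''\to\xi''$ uniformly as $\beta\to\infty$. Then $F_\beta$ sequentially Γ-converges to $P$. That is, for every $\phi\in\mathcal C$ and along every sequence $\beta\to\infty$:*

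- *$\liminf F_\beta(\psi_\beta)\ge P(\phi)$ whenever $\psi_\beta\to\phi$;*
- *$\limsup F_\beta(\psi_\beta)\le P(\phi)$ for some $\psi_\beta\to\phi$.*

*Moreover $\phi_\beta\to\phi_*$, $\min F_\beta\to\min P$, and $GSE=\frac12\min P$.*

**(B)** *We have $\min_{\mathcal C}P=\max_{\mathcal K}D$. The maximizer $\eta_*$ is unique and satisfies $\phi_*^2\,\eta_*''(dt)=dt$.*

As in [JT1], the identification of $GSE$ uses the positive-temperature formula of Talagrand [T] and Chen [C]:
$$
\lim_{N\to\infty}\frac1N\,\mathbb E\log\int e^{\beta H_N(\sigma)}\,d\sigma=\min_\mu\mathcal P_{\beta,\beta h,\xi}(\mu),\tag{1}
$$
where $d\sigma$ is the uniform probability measure on the sphere. We use no other result about spin glasses, and we use (1) nowhere else.

### 1.2 Previous proofs

Jagannath and Tobasco [JT1] prove (A) with a recovery sequence built from an implicitly defined cutoff. They obtain equicoercivity from the Harris–FKG inequality, and then apply the stability and convergence theorems for Γ-limits.

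They prove (B) with the Brezis–Nirenberg–Stampacchia minimax theorem. This requires a variational formula and a semicontinuity theorem for the square root of a measure. It also requires integration by parts in $BV$ and an approximation argument for infinite slopes at $t=1$.

Chen and Sen [CS] independently obtained the formula for $GSE$, the convergence of minimizers and the first-order optimality conditions. They use estimates on the positive-temperature Parisi measures. Their optimality conditions are derived on the domain $\phi(1)>0$, so they must first show that the minimizer lies in it.

In [JT2], Jagannath and Tobasco prove a positive-temperature analogue of (B) from the AM–GM inequality and first-order optimality. That proof also needs a preliminary result at the singular endpoint: the minimizing measure is supported away from $1$.

The more recent papers [HS] and [CIM] give new routes to (1). At zero temperature, [HS] quotes the formula and the optimality conditions from [CS].

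### 1.3 What is new

The new contribution is the proof, together with the error bounds (7) and (12) that it yields. The proof uses four operations that preserve $\mathcal C$. Write $\ell_\beta(t)=\beta(1-t)$.

| Operation | What it gives |
|---|---|
| Cut: $\phi\wedge\ell_\beta$ | the upper bound in (A) |
| Lift: $\psi+1/\beta$ | the lower bound in (A) and convergence of minimizers |
| Add: $\phi_*+s\psi$ | a feasible point of the dual problem |
| Scale: $s\phi_*$ | absence of a duality gap |

None of them needs any information at $t=1$. The lift turns the minimizers $\phi_\beta$ into a minimizing sequence for the single functional $P$, so no separate estimates on $\phi_\beta$ are needed. The scaling identity replaces the minimax theorem and its supporting lemmas.

When $\phi(1)>0$, the cut is the recovery sequence of [JT1] written in closed form. The variation $\phi_*+s\psi$ also appears in [JT1], where it is used after the minimax argument to show that the dual supremum is attained. Testing a minimizer over a cone against hinge functions and against itself is a standard device in shape-constrained estimation [GJW]. A duality between $1/\phi$ and the square root appears in that field as well [KM].

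Sections 2–4 prove the Main Theorem. Section 5 derives the other three theorems stated in the introduction of [JT1].

## 2. The cone

Every $\phi\in\mathcal C$ satisfies
$$
(1-t)\phi(0)\le\phi(t)\le\phi(0),\qquad (1-t)m(t)\le\phi(t).\tag{2}
$$
Since $\int(1-t)\xi''=\xi(1)>0$, it follows that
$$
\|\phi\|_\infty=\phi(0)\le L(\phi)/\xi(1).\tag{3}
$$

We have $\phi=\beta\hat\mu$ for a probability measure $\mu$ exactly when $c=0$ and $m\le\beta$. By (2), this is equivalent to $\phi\le\ell_\beta$. Thus
$$
F_\beta(\phi)=L_\beta(\phi)+\int\Big(\frac1\phi-\frac1{\ell_\beta}\Big)\quad\text{if }\phi\le\ell_\beta,\tag{4}
$$
and $F_\beta(\phi)=\infty$ otherwise. Here $L_\beta$ is $L$ with $(\xi,h)$ replaced by $(\xi_\beta,h_\beta/\beta)$.

Convergence in $\mathcal C$ is the same as pointwise convergence on $[0,1)$. This is the usual distribution-function criterion for weak convergence: $\phi(0)$ is the total mass, and measures in $\mathcal A$ have no atoms in $[0,1)$.

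**Lemma 1.** *$P$ is sequentially lower semicontinuous and has a unique minimizer $\phi_*$. Every minimizing sequence converges to $\phi_*$. Each $F_\beta$ has a unique minimizer.*

*Proof.* $L$ is continuous by bounded convergence, and $\int1/\phi$ is lower semicontinuous by Fatou's lemma.

Since $P(1)<\infty$, a minimizing sequence is uniformly bounded by (3). By (2), it is uniformly Lipschitz on each $[0,T]$ with $T<1$. By Arzelà–Ascoli, every subsequence has a further subsequence that converges pointwise on $[0,1)$. The limit, extended by continuity to $1$, lies in $\mathcal C$ and minimizes $P$. Strict convexity of $1/x$ makes the minimizer unique, so the whole sequence converges.

The same proof applies to (4), since the integrand is nonnegative, the constraint is closed and convex, and $F_\beta(\ell_\beta)<\infty$. ∎

## 3. Proof of (A): cut and lift

Put
$$
\delta_\beta=\frac{\|\xi_\beta''-\xi''\|_{L^1}+|(h_\beta/\beta)^2-h^2|}{\xi(1)},\qquad r_\beta=\frac{L(1)+\log(1+\beta^2)}{\beta}.
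$$
Both tend to $0$, and we take $\beta$ large enough that $\delta_\beta<1$. By (3), $|L_\beta-L|\le\delta_\beta L$ on $\mathcal C$.

**Lemma 2.** *For all $\phi,\psi\in\mathcal C$,*
$$
F_\beta(\phi\wedge\ell_\beta)\le(1+\delta_\beta)P(\phi),\tag{5}
$$
$$
(1-\delta_\beta)P(\psi+1/\beta)\le F_\beta(\psi)+r_\beta.\tag{6}
$$

*Proof.* The function $\phi\wedge\ell_\beta$ lies in $\mathcal C$. Inequality (5) follows from $L_\beta(\phi\wedge\ell_\beta)\le(1+\delta_\beta)L(\phi)$ and
$$
\frac1{\phi\wedge\ell_\beta}-\frac1{\ell_\beta}\le\frac1\phi .
$$

For (6) we may assume $\psi\le\ell_\beta$. Adding the same positive constant to both denominators decreases the difference of reciprocals:
$$
\frac1{\psi+1/\beta}-\frac1{\ell_\beta+1/\beta}\le\frac1\psi-\frac1{\ell_\beta}.
$$
Integrate this, using $\int(\ell_\beta+1/\beta)^{-1}=\beta^{-1}\log(1+\beta^2)$. Then add the inequality $(1-\delta_\beta)L(\psi+1/\beta)\le L_\beta(\psi)+L(1)/\beta$. ∎

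**Γ-convergence.** If $\psi_\beta\to\phi$, then $\psi_\beta+1/\beta\to\phi$. So (6) and the lower semicontinuity of $P$ give the liminf inequality. Since $\phi\wedge\ell_\beta\to\phi$ pointwise on $[0,1)$, (5) gives the limsup inequality.

**Minima and minimizers.** Apply (6) to $\phi_\beta$ and (5) to $\phi_*$:
$$
(1-\delta_\beta)P(\phi_\beta+1/\beta)-r_\beta\ \le\ \min F_\beta\ \le\ (1+\delta_\beta)\min P.\tag{7}
$$
Hence $\min F_\beta\to\min P$, and $\phi_\beta+1/\beta$ is a minimizing sequence for $P$. By Lemma 1, $\phi_\beta\to\phi_*$.

**The ground state energy.** Take $\xi_\beta=\xi$ and $h_\beta=\beta h$. The identity $GSE=\frac12\min P$ now follows from (1) and the fact that $GSE$ is the zero-temperature limit of the free energy. This standard fact is quoted in [JT1]. We recall its proof for completeness.

For $0<\epsilon\le1$, the sphere is covered by at most $(3/\epsilon)^N$ caps of Euclidean radius $\epsilon\sqrt N$. Each such cap therefore has measure at least $(\epsilon/3)^N$. Also $\mathbb E(X_N(\sigma)-X_N(\tau))^2\le\xi'(1)|\sigma-\tau|^2$, so Dudley's entropy bound gives
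$$
\frac1N\,\mathbb E\sup_{|\sigma-\tau|\le\epsilon\sqrt N}|H_N(\sigma)-H_N(\tau)|\le\omega(\epsilon):=h\epsilon+C_\xi\int_0^\epsilon\sqrt{\log(3/u)}\,du .
$$
Restricting the partition function to the cap around a maximizer of $H_N$, we get
$$
0\le\frac{\mathbb E\max H_N}{N}-\frac1{\beta N}\,\mathbb E\log\int e^{\beta H_N}d\sigma\le\omega(\epsilon)+\frac{\log(3/\epsilon)}\beta .
$$
Let $N\to\infty$, then $\beta\to\infty$, then $\epsilon\to0$. This gives $N^{-1}\mathbb E\max H_N\to\frac12\min P$, and Gaussian concentration gives almost sure convergence. ∎

## 4. Proof of (B): add and scale

For $q\in[0,1)$, let $k_q(t)=1-\max(q,t)$, which lies in $\mathcal C$. For $\psi\in\mathcal C$, let $\rho_\psi$ be the positive measure on $[0,1)$ with $\rho_\psi[0,t]=-\psi'(t+)$. Its total mass may be infinite. Tonelli's theorem gives
$$
\psi(t)=\psi(1)+\int_{[0,1)}k_q(t)\,\rho_\psi(dq).\tag{8}
$$

**Lemma 3.** *Let $\eta\in C[0,1]$ be convex, with $\eta(1)=\xi(1)$, $\eta'(0)=-h^2$ and $\eta'(1)<\infty$. Put $g=\eta-\xi$. Then, for every $\psi\in\mathcal C$,*
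$$
L(\psi)-\int\psi\,d\eta''=-\psi(1)\,g'(1)+\int_{[0,1)}g\,d\rho_\psi .\tag{9}
$$

*Proof.* For almost every $s$, and for $s=1$,
$$
-g'(s)=h^2+\int_0^s\xi''-\eta''\big((0,s)\big).
$$
Taking $s=1$ gives (9) for $\psi=1$. Integrating over $s\in(q,1)$ gives
$$
g(q)=L(k_q)-\int k_q\,d\eta'',
$$
which is (9) for $\psi=k_q$. Both $L$ and $\eta''$ are finite positive measures. So the general case follows from (8) by applying Tonelli's theorem to each of them. ∎

**Weak duality.** Let $\eta\in\mathcal K$. Then $g\ge0=g(1)$, so $g'(1)\le0$. Lemma 3 applies, and the right side of (9) is nonnegative. By AM–GM, every $\psi\in\mathcal C$ satisfies
$$
P(\psi)\ \ge\ \int\psi\,d\eta''+\int\frac1\psi\ \ge\ \int\Big(\psi\,\eta''_{ac}+\frac1\psi\Big)\ \ge\ D(\eta).\tag{10}
$$

**Two variations.** Since $P(\phi_*)<\infty$, (2) shows that $\phi_*>0$ on $[0,1)$. For $\psi\in\mathcal C$ and $s>0$, the inequality $P(\phi_*+s\psi)\ge P(\phi_*)$ reads
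$$
L(\psi)\ge\int\frac{\psi}{\phi_*(\phi_*+s\psi)} .
$$
Let $s\downarrow0$, using monotone convergence. Next, observe that $P(s\phi_*)=sL(\phi_*)+s^{-1}\int1/\phi_*$ is minimal at $s=1$. These two variations give
$$
L(\psi)\ge\int\frac{\psi}{\phi_*^2}\quad\text{for all }\psi\in\mathcal C,\qquad\qquad L(\phi_*)=\int\frac1{\phi_*}.\tag{11}
$$

**No gap.** Taking $\psi=1$ in (11) shows that $\phi_*^{-2}$ is integrable. Define $\eta_*\in C^1[0,1]$ by
$$
\eta_*''=\phi_*^{-2},\qquad\eta_*'(0)=-h^2,\qquad\eta_*(1)=\xi(1).
$$
Taking $\psi=k_q$ in (9) and (11) gives $\eta_*(q)\ge\xi(q)$. Thus $\eta_*\in\mathcal K$. By the equality in (11),
$$
D(\eta_*)=2\int\frac1{\phi_*}=P(\phi_*).
$$
Together with (10), this proves $\min P=\max D$.

**Uniqueness.** If $\eta$ is any maximizer, then equality holds throughout (10) for $\psi=\phi_*$. Since $\phi_*>0$ on $(0,1)$, the second equality says that $\eta''$ has no singular part. The third says that $\eta''_{ac}=\phi_*^{-2}$ almost everywhere. Hence $\eta=\eta_*$. ∎

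This completes the proof of the Main Theorem.

**Remark (a rate for the minimizers).** By (11),
$$
P(\psi)-P(\phi_*)\ge\int\frac{(\psi-\phi_*)^2}{\psi\,\phi_*^2}.
$$
Take $\psi=\phi_\beta+1/\beta$, which is uniformly bounded for large $\beta$ by (3) and (7). Then (7) gives
$$
\|\phi_\beta-\phi_*\|_{L^2}^2=O\Big(\delta_\beta+\frac{\log\beta}\beta\Big).\tag{12}
$$

## 5. The remaining theorems of [JT1]

In Sections 5.1 and 5.2, put
$$
g=\eta_*-\xi,\qquad S=\{g=0\},\qquad w=(\xi'')^{-1/2},
$$
allowing $w(0)=\infty$. The contact set $S$ contains $1$. The function $g$ is nonnegative, $C^1$ on $[0,1]$ and $C^2$ on $[0,1)$. Its second derivative $g''=\phi_*^{-2}-\xi''$ has the sign of $w-\phi_*$.

For $(\psi,\eta)=(\phi_*,\eta_*)$, the left side of (9) vanishes. So do both nonnegative terms on the right:
$$
\phi_*(1)\,g'(1)=0,\qquad\rho_{\phi_*}\text{ is carried by }S.\tag{13}
$$
In particular, $\phi_*$ is affine on every interval disjoint from $S$.

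### 5.1 Regularity

**Theorem 4** ([JT1, Theorem 1.11]). *The function $\phi_*=(\eta_*'')^{-1/2}$ is positive and Lipschitz on $[0,1]$, and $\eta_*\in C^2[0,1]$. The distribution $-\phi_*''$ is a finite positive measure supported in $S$. On $S$ we have $g'=0$ and $g''\ge0$. Either $0\in S$ or $\phi_*'(0)=0$.*

*Proof.* We first show that $\phi_*(1)>0$ and $\phi_*'(1)>-\infty$, using the same dichotomy as [JT1].

If $1$ is isolated in $S$, then $\phi_*$ is affine near $1$, and $\int1/\phi_*<\infty$ forces $\phi_*(1)>0$.

Otherwise $g'$ vanishes along a sequence increasing to $1$. By Rolle's theorem, so does $g''$. Thus $\phi_*=w$ along such a sequence, which gives $\phi_*(1)=w(1)>0$ and $\phi_*'(1)=w'(1)$.

In both cases $\phi_*$ is positive and Lipschitz, $\rho_{\phi_*}$ is finite, and $g\in C^2[0,1]$. By (13), $g'(1)=0$. If $0\in S$, then $0\le g'(0)=-h^2$, so $g'(0)=0$. Hence $g'=0$ on all of $S$, and Taylor's formula gives $g''\ge0$ there. The remaining claims follow from (13), because $\rho_{\phi_*}=-\phi_*''$ on $(0,1)$ and $\rho_{\phi_*}\{0\}=-\phi_*'(0)$. ∎

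### 5.2 The contact set

**Theorem 5** ([JT1, Theorem 1.13]). *Let $0\le a<b\le1$.*

1. *If $w''>0$ on $(a,b)$, then $S\cap[a,b]$ has at most two points.*
2. *If $w''\le0$ on $(a,b)$, then $S\cap[a,b]$ is connected or empty.*

*Proof.* For part 1 we follow [JT1]. Given contact points $t_1<t_2<t_3$ in $[a,b]$, Rolle's theorem applied to $g'$ gives zeros of $w-\phi_*$ in $(t_1,t_2)$ and in $(t_2,t_3)$. This function is strictly convex, so it is negative at $t_2$. That contradicts $g''(t_2)\ge0$.

For part 2, a sign argument replaces the variational arguments of [JT1] and [JT2]. Suppose that $s<t$ lie in $S\cap[a,b]$ and $g>0$ on $(s,t)$. On this interval $\phi_*$ is affine, so $w-\phi_*$ is concave. It is nonnegative at both endpoints by Theorem 4, and hence in between. Thus $g$ is convex on $[s,t]$ and vanishes at both endpoints. So $g\le0$ there, a contradiction. ∎

### 5.3 The $2+p$ models

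Let $h=0$ and $\xi(t)=\lambda t^2+(1-\lambda)t^p$, where $p\ge3$ and $0\le\lambda<1$. As in [JT1], the model is *1RSB* if $\phi_*$ is affine and nonconstant.

Consider a candidate $\phi(t)=c(y-zt)$, with $c,z>0$ and $y=1+z$. Define $\eta$ by $\eta''=\phi^{-2}$, $\eta'(0)=0$ and $\eta(1)=1$, and now put $g=\eta-\xi$. Then $\eta'(t)=t/(\phi(0)\phi(t))$. So the conditions $g'(1)=g(0)=0$ read
$$
c^2y\,\xi'(1)=1,\qquad\frac1{\xi'(1)}=a(y):=\int_0^1\frac{t\,dt}{t+y(1-t)}=\frac{y\log y-y+1}{(y-1)^2}.\tag{14}
$$
The function $a$ decreases strictly from $1/2$ to $0$ on $(1,\infty)$, and $\xi'(1)>2$. Hence (14) has exactly one solution, which we fix.

The *replicon eigenvalue* is $g''(0)$. With $r=\xi''(1)/\xi'(1)>1$, the model is *pure-like or critical* in the sense of [AB] if
$$
\log r-\frac{r-1}r-\frac{(r-1)^2}{r\,\xi'(1)}\ge0 .
$$
The left side equals $\frac{(r-1)^2}{r}\big(a(r)-a(y)\big)$, while $g''(1)=\xi'(1)(y-r)$. So this condition says exactly that $g''(1)\ge0$.

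**Theorem 6** ([JT1, Theorem 1.25]). *The model is 1RSB if and only if $g''(0)\ge0$ and $g''(1)\ge0$.*

Auffinger and Zhou [AZ] observed that the replicon condition alone governs these models. We use the same polynomial as they do. Convexity replaces Descartes' rule of signs, which both [JT1] and [AZ] use.

*Proof.* If the model is 1RSB, then $0,1\in S$ by Theorem 4. The same theorem gives (14) and both inequalities.

Conversely, assume $g''(0)\ge0$. Write $\xi'(t)=At+Bt^{p-1}$ with $A,B\ge0$. Since $\eta'(t)=\xi'(1)t/(y-zt)$,
$$
\frac{y-zt}{t^{p-1}}\,g'(t)=y\,g''(0)\,t^{2-p}+zA\,t^{3-p}-yB+zB\,t .
$$
The right side is convex on $(0,1]$ and vanishes at $1$. Since $g(0)=g(1)=0$, it also vanishes at some $s\in(0,1)$, by Rolle's theorem. Hence $g'\ge0$ on $(0,s]$ and $g'\le0$ on $[s,1]$. It follows that $g\ge0$, so $\eta\in\mathcal K$.

The measure $\rho_\phi$ is a point mass at $0$, so (9) gives $L(\phi)=\int1/\phi$. Thus $P(\phi)=D(\eta)$, and (10) shows that $\phi=\phi_*$. ∎
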